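\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lma}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Gauss Maps on Expanding Gradient Ricci Solitons]
{Gauss Maps and the Euclidean Tangent Cone of Expanding Gradient Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of C.-W. Chen: if a complete expanding gradient Ricci soliton of dimension $n\geq 3$ has faster-than-quadratic curvature decay, has one end and is simply connected at infinity, then its tangent cone at infinity is $\mathbb{R}^n$. We show that a Gauss map of one distant level set of the potential extends radially to an almost isometric chart on the whole end. No volume estimate, compactness theorem or regularity theory is used.
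\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Expanding Ricci solitons model the way in which the Ricci flow smooths out a cone, and one expects to recover the cone by blowing the soliton down. C.-W. Chen \cite[Theorem 7]{Chen} identified it for complete non-compact expanding gradient solitons with $|\Sect|\cdot\dist(O,x)^2\to0$ at infinity. He showed that if such a soliton has dimension $n\geq3$, has one end and is simply connected at infinity, then all of its tangent cones at infinity are $\mathbb{R}^n$. In this article we prove this theorem by constructing the approximating maps to $\mathbb{R}^n$ directly.

The earlier proofs first produce a limit space, then show that it is regular, and finally compute its curvature. Chen starts from a volume estimate for all geodesic balls, whose proof he credits to G. Carron. He then applies an injectivity radius estimate, Shi's estimates, Hamilton's compactness theorem and a characterization of warped products of Cheeger and Colding. Chen and A. Deruelle \cite{CD} treat the more general case of quadratic decay and arbitrary ends. They combine volume and injectivity radius estimates with $C^{1,\alpha}$ compactness, and identify the flat limit by elliptic regularity. One can also obtain the cone as a smooth limit along the soliton flow, as in the work of M. Siepmann (see \cite[Section 3]{CDS}). This requires the decay of the derivatives of the curvature, which is not among the hypotheses and has to be proved by the maximum principle, as in Deruelle \cite{De}. We also mention that P.-Y. Chan \cite{Chan}, using the asymptotic estimates of \cite{De} and the positive mass theorem, observed that the solitons in Chen's theorem are in fact flat. That result is neither used nor reproved here.

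Our proof takes no limit of metrics. The soliton equation shows that, beyond a distant level set of the potential, $g$ is close to the cone over that level set. Since the level set is simply connected and the ambient curvature is small, $TM$ has an almost parallel frame along it. The unit normal, written in this frame, is a local diffeomorphism to $\mathbb{S}^{n-1}$ which is almost isometric after scaling. It is therefore a diffeomorphism, and its radial extension is the desired map.

The individual ingredients have precedents. Lemmas 1 and 2 are variants of computations in \cite[Section 2]{Chen} and \cite[Section 2]{CD}. Lemma 3, on almost parallel frames, is known from M. Gromov's theory of $K$-area \cite{Gr}; see M. Listing \cite[Theorem 2.1]{Li} for Hermitian bundles. The covering argument for the Gauss map is Hadamard's, and E. Ruh \cite{Ruh} built a Gauss map from an almost flat connection to prove a differentiable sphere theorem. What is new, to our knowledge, is that these ideas replace all of the analysis in Chen's theorem. We prove each of them in full.

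We describe the level sets in Section 2, construct the Gauss map in Section 3 and prove the theorem in Section 4. We fix $O\in M$ and write $s=\dist(O,\cdot)$. The letter $C$ stands for positive constants whose value may change from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The level sets of $f$ on solitons with quadratic Ricci decay}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider a connected, complete, non-compact soliton $(M^n,g,f)$ with $\Ric+\operatorname{Hess}f=-g$. In terms of $X=-\nabla f$, the equation reads
\begin{equation}\label{sol}
\nabla_vX=v+\Ric(v).
\end{equation}
In this section we assume only that $|\Ric|\leq C(1+s)^{-2}$.

\begin{Lma}
We have $|X|=s+O(1)$ and $-2f=s^2+O(1+s)$.
\end{Lma}

\begin{proof}
Let $\gamma(t)$ be a unit-speed minimizing geodesic starting at $O$. By \eqref{sol}, $\nabla_t(X-t\gamma')=\Ric(\gamma')$. Since $(1+t)^{-2}$ is integrable, $|X-t\gamma'|\leq C$ with $C$ independent of $\gamma$. This is the first estimate. The second follows by integrating $-(f\circ\gamma)'=\langle X,\gamma'\rangle=t+O(1)$.
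\end{proof}

Set $r=\sqrt{\max\{-2f,0\}}$. By Lemma 1, $r=s+O(1)$ and $|X|=r+O(1)$; in particular $r$ is proper. Fix $a>\max\{1,r(O)\}$ such that $|X|\geq r/2$ on $\{r\geq a\}$. On this set $\nabla r=X/r\neq0$, so $N=\{r=a\}$ is a closed hypersurface. The flow of $Z=\nabla r/|\nabla r|^2=rX/|X|^2$ increases $r$ at unit rate and is orthogonal to the level sets. It gives an identification
$$\{r\geq a\}=[a,\infty)\times N,\qquad g=\frac{r^2}{|X|^2}\,dr^2+r^2h_r,$$
where the $h_r$ are metrics on $N$.

\begin{Lma}
There is a constant $C$ such that, for every $b\geq a$,
$$e^{-C/b}\,(dr^2+r^2h_b)\leq g\leq e^{C/b}\,(dr^2+r^2h_b)\quad\text{on }\{r\geq b\}.$$
In particular, the metrics $h_r$ are uniformly equivalent to $h_a$.
\end{Lma}

\begin{proof}
The coefficient of $dr^2$ is $r^2/|X|^2=e^{O(1/r)}$. Let $0\neq v\in TN$, and regard $v$ as tangent to each level set. Since $v\perp X$, equation \eqref{sol} gives
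$$\partial_r\,g(v,v)=2\langle\nabla_vZ,v\rangle=\frac{2r}{|X|^2}(g+\Ric)(v,v)=\Big(\frac2r+O(r^{-2})\Big)g(v,v).$$
Thus $|\partial_r\log h_r(v,v)|\leq Cr^{-2}$. Now integrate from $b$ to $r$.
\end{proof}

\begin{Rmk}
Although we shall not need it, Lemma 2 also gives the estimate $C^{-1}\rho^n\leq\operatorname{Vol}B_\rho(x)\leq C\rho^n$ for all $x$ and $\rho$ (compare \cite[Theorem 5]{Chen}). Indeed, we may replace $g$ by a uniformly equivalent smooth metric which equals $dr^2+r^2h_a$ on $\{r\geq2a\}$. Fix a small $\delta>0$. If $\rho\leq\delta(1+r(x))$, a dilation of the cone reduces the estimate to small balls centered in the compact set $\{r\leq4a\}$. If $\rho\geq\delta^{-1}(1+r(x))$, then $\{r\leq\rho/2\}\subset B_\rho(x)\subset\{r\leq2\rho\}$. The remaining radii follow by monotonicity in $\rho$.
\end{Rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauss maps of simply connected level sets}
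%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A flat bundle over a simply connected manifold has a parallel frame. We need the approximate form of this fact, with constants that do not depend on the bundle.

\begin{Lma}[cf. \cite{Gr,Li}]
Let $(N,h)$ be a closed, connected, simply connected Riemannian manifold. There are $\kappa_0,C>0$, depending only on $(N,h)$ and $n$, with the following property. Let $V\to N$ be a Euclidean vector bundle of rank $n$ with a metric connection whose curvature satisfies $|R^V(v,w)\xi|\leq\kappa|v|_h|w|_h|\xi|$, where $\kappa\leq\kappa_0$. Then $V$ has a global orthonormal frame $E_1,\dots,E_n$ with $|\nabla_vE_i|\leq C\kappa|v|_h$.
\end{Lma}

\begin{proof}
Fix $p\in N$, a finite cover of $N$ by small strongly convex balls $U_\alpha$, and a subordinate partition of unity $\chi_\alpha$. Choose smooth maps $H_\alpha:\overline{U}_\alpha\times[0,1]\to N$ such that $H_\alpha(x,\cdot)$ is a path from $p$ to $x$ (go to the center of $U_\alpha$, then radially). Whenever $U_\alpha\cap U_\beta\neq\emptyset$, choose a point $q_{\alpha\beta}$ in it and a smooth homotopy with fixed endpoints from $H_\alpha(q_{\alpha\beta},\cdot)$ to $H_\beta(q_{\alpha\beta},\cdot)$. The constants below depend only on $n$, $h$ and these finitely many choices.

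Let $c(\sigma,t)$, $0\leq t\leq1$, be a smooth family of paths starting at $p$, and let $\xi(\sigma,t)$ be the parallel transport along them of a fixed unit vector of $V_p$. Then $\nabla_t\nabla_\sigma\xi=R^V(\partial_tc,\partial_\sigma c)\xi$, and $\nabla_\sigma\xi=0$ at $t=0$. Hence
\begin{equation}\label{hol}
|\nabla_\sigma\xi|(\sigma,1)\leq\kappa\int_0^1|\partial_tc|\,|\partial_\sigma c|\,dt.
\end{equation}

Transport a fixed orthonormal basis of $V_p$ along the paths $H_\alpha(x,\cdot)$. This gives an orthonormal frame $E_i^\alpha$ on $U_\alpha$, and $|\nabla E^\alpha_i|\leq C\kappa$ by \eqref{hol}. Applying \eqref{hol} to the chosen homotopies and integrating in $\sigma$, we get $|E_i^\alpha-E_i^\beta|\leq C\kappa$ at $q_{\alpha\beta}$. This bound extends to the convex set $U_\alpha\cap U_\beta$, because $|\nabla(E_i^\alpha-E_i^\beta)|\leq C\kappa$ there.

Put $W_i=\sum_\alpha\chi_\alpha E_i^\alpha$. On $U_\beta$ we have $W_i=E_i^\beta+\sum_\alpha\chi_\alpha(E_i^\alpha-E_i^\beta)$, so $|W_i-E_i^\beta|+|\nabla W_i|\leq C\kappa$. The Gram matrix $A=(\langle W_i,W_j\rangle)$ therefore satisfies $|A-I|+|dA|\leq C\kappa$. If $\kappa_0$ is small, then $|A-I|\leq\frac12$, and $E_i=\sum_j(A^{-1/2})_{ij}W_j$ is the required frame.
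\end{proof}

We return to the soliton and to the notation of Section 2.

\begin{Prop}
Suppose that $n\geq3$, that $\lim_{s\to\infty}s^2|\Sect|=0$, and that $N$ is connected and simply connected. Then for all large $b$ there is a diffeomorphism $G_b:N\to\mathbb{S}^{n-1}$ onto the unit sphere such that
$$|dG_b(v)|=(1+o(1))\,|v|_{h_b}\quad\text{as }b\to\infty,$$
uniformly in $v\in TN$.
\end{Prop}

\begin{proof}
Regard $TM|_{\{r=b\}}$, with the metric and the Levi-Civita connection of $g$, as a bundle over the \emph{fixed} Riemannian manifold $(N,h_a)$. Its curvature is the restriction of the curvature tensor of $g$. On $\{r=b\}$, a vector $v\in TN$ has length $|v|_g=b|v|_{h_b}\leq Cb|v|_{h_a}$ by Lemma 2. So the curvature bound of Lemma 3 holds with
$$\kappa=Cb^2\max_{\{r=b\}}|\Sect|=o(1).$$
For large $b$ we obtain an orthonormal frame $E_1,\dots,E_n$ of $TM$ along $\{r=b\}$ with $|\nabla_vE_i|\leq C\kappa|v|_{h_a}=o(1)|v|_{h_b}$.

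Let $\nu=X/|X|$ be the unit normal of $\{r=b\}$, and define
$$G_b=\big(\langle\nu,E_1\rangle,\dots,\langle\nu,E_n\rangle\big):N\to\mathbb{S}^{n-1}.$$
By \eqref{sol}, $\nabla_v\nu=(v+\Ric(v)^\top)/|X|$, where $\top$ denotes the part tangent to the level set. Since $|X|=b+O(1)$, we get $|\nabla_v\nu|=(1+o(1))|v|_{h_b}$. In
$$dG_b(v)=\big(\langle\nabla_v\nu,E_i\rangle\big)_{i}+\big(\langle\nu,\nabla_vE_i\rangle\big)_{i},$$
the first vector has length $|\nabla_v\nu|$ and the second has length $o(1)|v|_{h_b}$. This proves the estimate.

In particular, $G_b$ is a local diffeomorphism for large $b$. It is a covering map because $N$ is closed. Since $N$ is connected and $\mathbb{S}^{n-1}$ is simply connected, it is a diffeomorphism.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The tangent cone of solitons with fast curvature decay}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

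By a tangent cone at infinity we mean a pointed Gromov--Hausdorff limit of $(M,\lambda_k^{-2}g,O)$ with $\lambda_k\to\infty$. This includes limits taken in any stronger topology. Recall that $M$ is simply connected at infinity if every compact set $K$ lies in a compact set $K'$ such that all loops in $M\setminus K'$ are contractible in $M\setminus K$.

\begin{Thm}[C.-W. Chen, \cite{Chen}]
Suppose that a complete non-compact expanding gradient Ricci soliton $(M^n,g,f)$, $n\geq3$, has one end, is simply connected at infinity and satisfies $\lim_{s\to\infty}s^2|\Sect|=0$. Then $(M,\lambda^{-2}g,O)$ converges to the Euclidean space $(\mathbb{R}^n,0)$ in the pointed Gromov--Hausdorff sense as $\lambda\to\infty$. In particular, every tangent cone at infinity is $\mathbb{R}^n$.
\end{Thm}

\begin{proof}
Step 1. The curvature hypothesis gives $|\Ric|\leq C(1+s)^{-2}$, so Section 2 applies. The compact sets $\{r\leq b\}$ exhaust $M$ and have complements $(b,\infty)\times N$. As $M$ has one end, $N$ is connected. A loop in $N$, placed in $\{b\}\times N$ with $b$ large, is contractible in $(a,\infty)\times N$. Projecting the contraction to $N$ shows that $N$ is simply connected.

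Step 2. Let $\varepsilon>0$. For large $b$, Proposition 1 gives a diffeomorphism
$$\Phi:[b,\infty)\times N\to\{z\in\mathbb{R}^n:|z|\geq b\},\qquad\Phi(r,y)=r\,G_b(y),$$
which pulls the Euclidean metric back to $dr^2+r^2G_b^*g_{\mathbb{S}^{n-1}}$. By Proposition 1 and Lemma 2, both this metric and $g$ agree with $dr^2+r^2h_b$ up to a factor which tends uniformly to $1$ as $b\to\infty$. We can thus fix $b$ so large that
\begin{equation}\label{chart}
e^{-\varepsilon}|v|_g\leq|d\Phi(v)|\leq e^{\varepsilon}|v|_g\quad\text{on all of }\{r\geq b\}.
\end{equation}

Step 3. It remains to see that the compact set $K=\{r\leq b\}$ disappears in the blow-down. Extend $\Phi$ by $0$ on $\{r<b\}$, so that $\Phi(O)=0$, and let $D=\max\{2b,\operatorname{diam}K\}$. For all $x,y\in M$ we claim that
\begin{equation}\label{dist}
\begin{aligned}
|\Phi(x)-\Phi(y)|&\leq e^\varepsilon\dist(x,y)+D,\\
\dist(x,y)&\leq e^\varepsilon|\Phi(x)-\Phi(y)|+D.
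\end{aligned}
\end{equation}
For the first inequality, take a minimizing geodesic from $x$ to $y$. If it misses $K$, apply \eqref{chart} to it. Otherwise apply \eqref{chart} to the (possibly empty) parts before its first point in $K$ and after its last point in $K$; the images of these two points are at most $2b$ apart. For the second inequality, argue in the same way with $\Phi^{-1}$, the straight segment from $\Phi(x)$ to $\Phi(y)$ and the ball $\{|z|\leq b\}$.

Now fix $L>0$ and restrict $\lambda^{-1}\Phi$ to the ball of radius $L$ about $O$ in $(M,\lambda^{-2}g)$. By \eqref{dist}, this map changes distances by at most $2L(e^\varepsilon-1)+D/\lambda$. Moreover, $|\Phi|=s+O(1)$ and $\Phi(M)=\{0\}\cup\{|z|\geq b\}$. So the image of this ball is within Hausdorff distance $C/\lambda$ of the Euclidean ball of radius $L$, where $C$ depends on $b$ but not on $\lambda$. Letting first $\lambda\to\infty$ and then $\varepsilon\to0$ completes the proof.
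\end{proof}

The soliton equation entered only through $\operatorname{Hess}(-f)=g+O(s^{-2})$. Hence the same proof, with $f$ in place of $-f$, covers the shrinking solitons $\Ric+\operatorname{Hess}f=g$, which are also discussed in \cite{Chen}. Simple connectivity at infinity cannot be dropped: M. Feldman, T. Ilmanen and D. Knopf \cite{FIK} constructed expanding solitons with faster-than-quadratic curvature decay which are asymptotic to the flat cones $\mathbb{C}^m/\mathbb{Z}_k$, $k>m\geq2$.

\end{document}
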